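\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Fib}{\operatorname{Fib}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\qgr}{\operatorname{qgr}}
\newcommand{\QGr}{\operatorname{QGr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\sph}{\operatorname{sph}}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
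\newcommand{\Z}{\mathbb Z}
\newcommand{\ot}{\otimes}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\xto}{\xrightarrow}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1}.}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Spherical pairs and Laurent series]{Pairs of $1$-spherical objects and algebras of matrix Laurent series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Polishchuk's theorem identifying the moduli space of minimal $A_\infty$-structures on a pair of $1$-spherical objects with a moduli space of filtered algebras. The point is that such a pair is resolved by two infinite twisted complexes whose morphisms all lie in degree zero. The proof works directly over any commutative ring and uses no Hochschild cohomology.
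\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Main result}

A minimal $A_\infty$-structure consists of infinitely many operations, yet in several examples its gauge equivalence class amounts to a finite piece of geometry, such as a pointed curve \cite{P-curves}. Polishchuk \cite{P} found a noncommutative example: a pair of $1$-spherical objects $(E,F)$, with $\Hom^*(E,F)$ in degree $0$, amounts to a filtered associative algebra (see also the book \cite{P-book}). The purpose of this paper is to derive his theorem from a tilting argument.

Let $R$ be a commutative ring and $V=R^n$, where $n\ge2$. A point $g\in\PGL_n(R)$ is given by an invertible $R$-module $\LL$ and an isomorphism $g:V\to V\ot\LL$. The following objects were introduced in \cite{P}.

\begin{defi}
(i) $\cS(V,g)$ is the graded category with objects $E,F$ and morphisms
\begin{gather*}
\Hom^*(E,F)=V,\qquad \Hom^*(F,E)=V^\vee[-1],\\
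\Hom^*(E,E)=R\id_E\oplus\LL[-1],\qquad \Hom^*(F,F)=R\id_F\oplus R\xi,\quad \deg\xi=1.
\end{gather*}
For $v\in V$ and $v^*\in V^\vee$ one has $v\circ v^*=\lan v^*,v\ran\xi$ and $v^*\circ v=\lan v^*,g(v)\ran$. An $R$-point of $\MM_\infty(\sph,n)$ is a point $g$ together with a gauge equivalence class of minimal $A_\infty$-structures on $\cS(V,g)$ with this $m_2$.

\noindent
(ii) $\EE(V,g)\subset\End(V)[z]$ is the graded subalgebra of polynomials $\sum a_mz^m$ with $a_0\in R\id$ and $\tr(ga_1)=0$. We call an $R$-algebra $A$ {\it admissible} if it is given an exhaustive filtration $0=A_{-1}\subset A_0\subset A_1\subset\dots$ and an isomorphism of graded algebras $\gr A\simeq\EE(V,g)^{op}$. An $R$-point of $\MM_{filt}(n)$ is a point $g$ together with an isomorphism class of admissible algebras.
\end{defi}

An {\it $n$-pair of $1$-spherical objects} in the sense of \cite{P} becomes, on passing to a minimal model, the pair $(E,F)$ in a minimal $A_\infty$-structure on some $\cS(V,g)$. We write $\RR(A)=\bigoplus_m A_m\tau^m$ for the Rees algebra of $A$, and $\qgr\RR(A)$ for the category of finitely generated graded right $\RR(A)$-modules modulo torsion.

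\begin{thmA}
Let $n\ge2$.

\noindent
(i) There is an isomorphism of functors $\MM_\infty(\sph,n)\simeq\MM_{filt}(n)$ over $\PGL_n$.

\noindent
(ii) For $n\ge3$ these functors are represented by an affine scheme of finite type over $\Z$. For $n=2$ the same holds for their subfunctors on which $\tr(g)$ is invertible.

\noindent
(iii) Let $R$ be Noetherian, and let $A$ correspond to the $n$-pair $(E,F)$. Then there is an $A_\infty$-functor from $\lan E,F\ran$ to the enhanced derived category of $\qgr\RR(A)$ which is a quasi-equivalence onto its image.
\end{thmA}

This is \cite[Thm.\ A]{P}, slightly strengthened: for $n=2$, part (i) is stated there only where $\tr(g)$ is invertible. We do not reprove the further results of \cite{P} on orders and cyclic structures (Theorem B and Corollary C).

The proof in \cite{P} is the only earlier one that we know. It works with the iterated spherical twists $T_F^i(E)$. The category on these objects is not formal, so its higher products have to be identified. This takes a computation of Hochschild cohomology, a Massey product, and the AS-Gorenstein property of $\RR(A)$, which in turn rests on the Small--Warfield theorem and on orders over stacky curves. A second Hochschild computation, based on Koszul duality, is used to pass from Noetherian rings to arbitrary ones.

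We use two objects on which there are no higher products at all. Let $Q$ be the infinite self-extension of $F$, and let $P$ be the universal extension of $Q^n$ by $E$. Long exact sequences show that all morphisms among $P$ and $Q$ have degree zero:
$$\End(Q)=R[[t]],\quad \Hom(Q,P)=0,\quad \Hom(P,Q)=V((t)),\quad \End(P)=A,$$
where $A$ is an admissible subalgebra of $\Mat_n(R((t)))$. Thus $E$ and $F$ are the ordinary two-term complexes $[P\to Q^n]$ and $[Q\xto{t}Q]$ over an ordinary additive category. What remains for (i) is to embed an abstract admissible algebra into $\Mat_n(R((t)))$, and to see that $A$ is the endomorphism ring of $E$ modulo $F$.

The ingredients have the following sources. The object $P\oplus Q$ is modelled on the infinitely generated tilting modules $\Lambda_{\mathcal U}\oplus\Lambda_{\mathcal U}/\Lambda$ of Angeleri H\"ugel and S\'anchez \cite{AS}. Chen and Xi \cite{CX} related the endomorphism rings of these modules to Laurent series when $\Lambda$ is tame hereditary. One can also think of $P$ as the limit of the twists $T_F^i(E)$ used in \cite{P}. The embedding of $A$ is an instance of algebraic microlocalization \cite{vdE,AVV}. For commutative curves it is the Krichever construction, and Laurent expansions are used in that setting in \cite{P-curves,P-Kr}. In the proof of (ii), the normalization of generators is taken from \cite[Sec.\ 6.2]{P}. No result of \cite{P} is assumed in the proof of Theorem A.

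\subsection{Organization of the paper}

Section \ref{models-sec} recalls minimal models over a ring. In Section \ref{Laurent-sec} we embed admissible algebras into matrix Laurent series. In Section \ref{alg-pair-sec} we construct an injective morphism $\MM_{filt}(n)\to\MM_\infty(\sph,n)$, and in Section \ref{tilting-sec} we show by tilting that it is surjective. Section \ref{proof-sec} completes the proof of Theorem A. It ends with a side remark: the stacky curves of \cite{P} are always ordinary curves.

\medskip

\noindent
{\it Conventions}. $A_\infty$-categories and $A_\infty$-functors are $R$-linear and strictly unital. Morphism complexes are written $\hom$, their cohomology is written $\Hom^*$, and $\Hom=\Hom^0$. The category of twisted complexes on given objects, as well as its homotopy category, is denoted by $\lan\dots\ran$. An $A_\infty$-functor extends to twisted complexes and is exact on homotopy categories. The extension is fully faithful on cohomology if the original functor is (see \cite{Keller}, and \cite{BLM} for a base ring).

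For a closed morphism $f:X\to Y$ of degree $0$, we let $\Fib(f)=X\oplus Y[-1]$ with $d(x,y)=(dx,fx-dy)$. Signs are fixed so that the projection and the inclusion give an exact triangle $\Fib(f)\to X\xto{f}Y\to\Fib(f)[1]$.

\section{Minimal models over a ring}\label{models-sec}

\subsection{Framed pairs}

\begin{defi}
A {\it framed pair} in a dg category is a pair of objects $(E,F)$ with an identification of the cohomology category on $E,F$ with $\cS=\cS(V,g)$.
\end{defi}

A framing is determined by the isomorphism $\Hom(E,F)\simeq V$ and the class $\xi$. Indeed, the products $v\circ v^*$ then fix the isomorphism $\Hom^1(F,E)\simeq V^\vee$, and the products $v^*\circ v$ generate $\LL$.

The next two lemmas are standard. The first is Kadeishvili's theorem \cite{Kad} (see \cite{Pet,Burke} for base rings and units). We recall the arguments because our complexes, unlike their cohomology, need not be projective over $R$.

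\begin{lem}\label{min-lem}
Let $\BB$ be the dg category on a framed pair $(E,F)$. There exist a minimal $A_\infty$-structure $m$ on $\cS$ and an $A_\infty$-functor $f:(\cS,m)\to\BB$ inducing the framing. The gauge equivalence class $[E,F]$ of $m$ depends only on the framed pair, and every class arises in this way.
\end{lem}

\begin{proof}
The module $\cS$ is projective, and the identities span a direct summand of it. Choose cocycle representatives $f_1$ preserving the identities. The equation for $f$ in arity $k$ has the form $df_k=f_1m_k-U_k$, where $U_k$ involves only $f_{<k}$ and $m_{<k}$. By the equations of lower arity, $dU_k$ is, up to sign, the image under $f_1$ of the left side of the $A_\infty$-identity of arity $k$. Both vanish, since $f_1$ is injective on cohomology. We must therefore take $m_k=[U_k]$, and $f_k$ exists by projectivity. For $k\ge3$ the terms of $U_k$ cancel on tensors containing an identity, so $m$ and $f$ can be chosen strictly unital.

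Let $(m',f')$ be another solution, with $f'_{<k}=f_{<k}$. Then $m'_{\le k}=m_{\le k}$, so $f_k-f'_k$ takes values in cocycles. Write $f_k-f'_k=f_1\varphi+dh$, where $\varphi$ and $h$ vanish on tensors containing an identity, and $\varphi=0$ if $k=1$. Change $(m',f')$ by the gauge transformation with $k$-th component $\varphi$. Then act by $1\pm h$ on $f'$, viewed as a Maurer--Cartan element in the convolution algebra of maps from the bar construction to $\BB$; this does not change $m'$. We obtain $f'_{\le k}=f_{\le k}$. The successive gauge transformations stabilize in each arity, so $m$ and $m'$ are gauge equivalent.

Finally, any $(\cS,m)$ is realized by its Yoneda embedding into the dg category of $A_\infty$-modules.
\end{proof}

\begin{lem}\label{compare-lem}
Let $(E,F)$ be a framed pair in $\CC$ and let $G:\CC\to\CC'$ be a dg functor. Suppose given closed morphisms $s_X:GX\to X'$ of degree $0$, for $X=E,F$, such that the maps
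$$\hom(X,Y)\to\hom(GX,Y')\leftarrow\hom(X',Y')$$
are quasi-isomorphisms for all $X,Y\in\{E,F\}$. Then $[E',F']=[E,F]$ for the induced framing of $(E',F')$.
\end{lem}

\begin{proof}
Consider the dg category with morphisms
$$\hom(X,Y)\oplus\hom(GX,Y')[-1]\oplus\hom(X',Y'),$$
composed and differentiated like triangular matrices acting from $\Fib(s_X)$ to $\Fib(s_Y)$. Its projections to the two outer summands are quasi-isomorphisms of dg categories. Hence its minimal model serves for both pairs.
\end{proof}

\section{Filtered algebras and Laurent series}\label{Laurent-sec}

\subsection{Admissible subalgebras}

We write elements of $V$ as rows and elements of $V^\vee$ as columns, so that $\End(V)^{op}=\Mat_n(R)$ acts on $V$ from the right. The functional $\tr_g(a)=\tr(ga)$ maps $\Mat_n(R)$ onto $\LL$, and $\tr_g(v^*v)=\lan v^*,g(v)\ran$. Set
$$\EE=\EE(V,g)^{op}=R\oplus\ker(\tr_g)z\oplus\bigoplus_{m\ge2}\Mat_n(R)z^m.$$

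\begin{lem}\label{gen-lem}
The algebra $\EE$ is generated by $\EE_1$. Hence $A_m=(A_1)^m$ for every admissible $A$ and every $m\ge 1$.
\end{lem}

\begin{proof}
Working locally, assume $\LL=R$. Then $K=\ker(\tr_g)$ equals both $g^{-1}\mathfrak{sl}_n$ and $\mathfrak{sl}_ng^{-1}$. For $i\ne j$ we have $e_{ii}=e_{ij}e_{ji}$ and $e_{ij}=(e_{ii}-e_{jj})e_{ij}$, so $\mathfrak{sl}_n\cdot\mathfrak{sl}_n=\Mat_n(R)$. Thus $K\cdot K=\Mat_n(R)$, and a fortiori $\Mat_n(R)\cdot K=\Mat_n(R)$.
\end{proof}

Let $M=\Mat_n(R((t)))$, filtered by $M_m=t^{-m}\Mat_n(R[[t]])$. Then $\gr M=\Mat_n(R)[z,z^{-1}]$, where $z$ is the symbol of $t^{-1}$. A subalgebra $A\subset M$ is called {\it admissible} if $\gr A=\EE$ for the induced filtration. Equivalently, there is an exact sequence
\begin{equation}\label{main-seq}
0\to R\to A\to M/M_0\to\LL\to0
\end{equation}
in which the map to $\LL$ sends $t^{-1}a$ to $\tr_g(a)$ for $a\in\Mat_n(R)$. Indeed, both conditions say that $A\cap M_0=R$, that $A+M_1=M$, and that $A\cap M_1$ has image $t^{-1}\ker(\tr_g)$ in $M_1/M_0$.

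\subsection{Laurent embeddings}

A {\it Laurent embedding} of an admissible algebra $A$ is a filtered homomorphism $A\to M$ inducing the inclusion $\EE\subset\gr M$. It identifies $A$ with an admissible subalgebra.

\begin{prop}\label{embed-prop}
Every admissible algebra has a Laurent embedding. Any two differ by an automorphism of $M$ of the form $x\mapsto c\gamma(x)c^{-1}$, where $c\in1+M_{-1}$ and $\gamma$ is a substitution $t\mapsto tu$ with $u\in1+tR[[t]]$.
\end{prop}

\begin{proof}
{\bf Step 1}. We invert a lift of $z^2$. Let $\RR=\RR(A)$, so that $\RR/(\tau)=\EE$, and let $w\in\RR_2$ lift $z^2$. Since $z^2$ is a central non-zero-divisor in $\EE$, the element $w$ is a non-zero-divisor in $\RR/(\tau^k)$ and satisfies $\ad(w)^k=0$ there. By the binomial formula its powers form a two-sided Ore set.

Put $B^{(k)}=(\RR/(\tau^k))[w^{-1}]$, and let $B$ be the degreewise inverse limit of these graded rings. Localization is exact and the transition maps are onto. Hence $\tau$ is a central non-zero-divisor in $B$, and $B/(\tau^k)=B^{(k)}$. In other words, $B$ is the Rees algebra of a complete $\Z$-filtered algebra $\widehat A$ with
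$$\gr\widehat A=\EE[z^{-2}]=\Mat_n(R)[z,z^{-1}].$$

\step{2} By completeness, the matrix units lift from $\widehat A_0/\widehat A_{-1}$ to $\widehat A_0$. So $\widehat A=\Mat_n(D)$, where $D$ is a complete filtered $R$-algebra with $\gr D=R[z,z^{-1}]$. Any lift $t\in D_{-1}$ of $z^{-1}$ is invertible and defines a filtered homomorphism $R((t))\to D$. It is bijective because it is so on $\gr$. Thus $\widehat A\simeq M$, which gives a Laurent embedding.

\step{3} Any Laurent embedding makes $w$ invertible in $\RR(M)$. It therefore extends to maps $B^{(k)}\to\RR(M)/(\tau^k)$, and so to a filtered map $\widehat A\to M$. This map is the identity on $\gr$, hence an isomorphism. Thus two embeddings differ by a filtered automorphism $\theta$ of $M$ with $\gr\theta=\id$. The element $c=\sum_i\theta(e_{i1})e_{1i}$ lies in $1+M_{-1}$ and satisfies $\theta(e_{ij})c=ce_{ij}$. So $x\mapsto c^{-1}\theta(x)c$ fixes the matrix units. It is induced by an automorphism of their centralizer $R((t))$ which is filtered and trivial on $\gr$, that is, by a substitution $t\mapsto tu$.
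\end{proof}

\section{From filtered algebras to framed pairs}\label{alg-pair-sec}

\subsection{Two-term complexes}\label{complexes-sec}

Let $A\subset M$ be an admissible subalgebra.

\begin{defi}
$\PP(A)$ is the additive category of finite sums of two objects $P,Q$ with
$$\End(P)=A,\quad\End(Q)=R[[t]],\quad\Hom(P,Q)=V((t)),\quad\Hom(Q,P)=0,$$
composition being matrix multiplication. Let $\pi\in\Hom(P,Q^n)=M$ be the identity matrix. We define complexes over $\PP(A)$, placed in degrees $0$ and $1$, by
$$E=E_A=[P\xto{\pi}Q^n],\qquad F=F_A=[Q\xto{t}Q].$$
\end{defi}

In the homotopy category of bounded complexes we have exact triangles
\begin{equation}\label{triangles}
F\xto{i}Q\xto{t}Q\xto{\delta}F[1],\qquad E\xto{j}P\xto{\pi}Q^n\xto{\beta}E[1].
\end{equation}

\begin{prop}\label{pair-prop}
The pair $(E_A,F_A)$ has a unique framing such that
\begin{equation}\label{framing}
\xi=\delta\circ i,\qquad i\circ v=(t^{-1}v)\circ j\quad\text{for }v\in V.
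\end{equation}
\end{prop}

\begin{proof}
The morphisms from $E,F$ to $P,Q$ are concentrated in degree $0$:
\begin{gather*}
\Hom(E,P)=A,\qquad\Hom(E,Q)=V((t))/V[[t]],\\
\Hom(F,P)=0,\qquad\Hom(F,Q)=R[[t]]/(t)=R.
\end{gather*}
So for $X,Y\in\{E,F\}$, the module $\Hom^*(X,Y)$ is the cohomology of the complex $\Hom(X,Y^0)\to\Hom(X,Y^1)$. The four complexes are
\begin{align*}
(F,F)&:\ R\xto{0}R,&(E,F)&:\ V((t))/V[[t]]\xto{t}V((t))/V[[t]],\\
(F,E)&:\ 0\to V^\vee,&(E,E)&:\ A\to M/M_0.
\end{align*}
They have the required cohomology, the last one by \eqref{main-seq}. Here $v$ is the chain map with components $(t^{-1}v,v)$, the class $v^*$ is the column $v^*:F^0\to E^1$, and $\xi$ is $\id:F^0\to F^1$. Hence $v\circ v^*=\lan v^*,v\ran\xi$, while $v^*\circ v$ is the image of $t^{-1}v^*v$ in $\LL$, namely $\lan v^*,g(v)\ran$. This framing satisfies \eqref{framing}. It is the only one that does, because composition with $i$ is injective on $\Hom(E,F)$.
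\end{proof}

\begin{lem}\label{Phi-lem}
The rule $A\mapsto[E_A,F_A]$ defines a morphism of functors $\Phi:\MM_{filt}(n)\to\MM_\infty(\sph,n)$ over $\PGL_n$.
\end{lem}

\begin{proof}
We first check independence of the Laurent embedding. Let $A'=c\gamma(A)c^{-1}$, as in Proposition \ref{embed-prop}. There is an isomorphism $\PP(A)\to\PP(A')$ acting by $a\mapsto c\gamma(a)c^{-1}$ on $A$, by $\gamma$ on $R[[t]]$, and by $x\mapsto\gamma(x)c^{-1}$ on $V((t))$. It sends $E_A$ and $F_A$ to the complexes with differentials $c^{-1}\pi$ and $tu$. These are isomorphic to $E_{A'}$ and $F_{A'}$ via $(\id,c)$ and $(u,\id)$. The classes $v$ and $\xi$ go to the classes with components $t^{-1}vc^{-1}:P\to Q$ and $u^{-1}:Q\to Q$. These are again $v$ and $\xi$, since $c$ and $u$ are congruent to $1$ modulo $t$.

Next, let $R\to R'$ be a ring homomorphism. A Laurent embedding of $A$ induces one of $A'=A\ot R'$, and an $R$-linear functor $\PP(A)\to\PP(A')$. On the cohomology of our pairs this functor is the natural map $\cS\to\cS\ot R'$. Compose it with a minimal model $(\cS,m)\to\{E_A,F_A\}$ and extend $R'$-linearly. This exhibits $(\cS\ot R',m\ot R')$ as a minimal model of $\{E_{A'},F_{A'}\}$.
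\end{proof}

\subsection{Recovering the algebra}

Set $E(l)=[P\xto{t^l\pi}Q^n]$. Let $e_1^*,\dots,e_n^*$ be the standard basis of $V^\vee=\Hom^1(F,E)$, and let $b:F^n\to E[1]$ have these components. Cancelling the identity map of $Q^n$ in the differential of $\Fib(b)$ gives an exact triangle
\begin{equation}\label{twist-triangle}
E\xto{s}E(1)\xto{q}F^n\xto{b}E[1],\qquad s=(\id,t),\quad q=(\pi,\id).
\end{equation}

\begin{prop}\label{inj-prop}
The morphism $\Phi$ is injective on $R$-points.
\end{prop}

\begin{proof}
A common minimal model of two framed pairs gives an $R$-linear exact equivalence of their triangulated envelopes, compatible with the framings. So it suffices to recover the admissible algebra $A$ from the triangulated category $\lan E,F\ran$ and the framing.

Write $\overline{\Hom}$ for morphisms in the Verdier quotient by $\lan F\ran$ of the homotopy category of bounded complexes over $\PP(A)$. Thus $\overline{\Hom}{}^*(E,Y)$ is the direct limit of $\Hom^*(E',Y)$ over maps $E'\to E$ with cone in $\lan F\ran$. Every such $E'$ lies in $\lan E,F\ran$, so each element of $\Hom^*(E',Q)$ is killed by a power of $t$. But $t:Q\to Q$ is invertible in the quotient. Hence $\overline{\Hom}{}^*(E,Q)=0$. Since also $\Hom^*(F,P)=0$, we get
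$$\End_{\lan E,F\ran/\lan F\ran}(E)=\overline{\Hom}(E,E)\simeq\overline{\Hom}(E,P)=\Hom(E,P)=A.$$
This is an isomorphism of algebras, since it matches $x$ with $a$ exactly when $jx=aj$.

The morphisms $f:E\to E(1)$ are the chain maps $(a,ta)$ with $a\in A_1$. For such $f$, the fraction $s^{-1}f$ corresponds to $a$, and $qf\in\Hom(E,F^n)=\Mat_n(R)$ is the symbol of $a$. The triangle \eqref{twist-triangle} is determined by the framing, up to an isomorphism that is the identity on $E$ and $F^n$. So we have recovered $A_1\subset A$ and the map $A_1\to\EE_1$. By Lemma \ref{gen-lem}, these determine the filtration and the isomorphism $\gr A\simeq\EE$.
\end{proof}

\section{From framed pairs to filtered algebras}\label{tilting-sec}

\subsection{The tilting construction}

\begin{thm}\label{tilting-thm}
For every framed pair $(E,F)$ there is an admissible subalgebra $A\subset M$ such that $[E,F]=[E_A,F_A]$.
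\end{thm}

\begin{proof}
We work in the dg category $\CC$ of right dg modules over $\{E,F\}$, and identify $E,F$ with the representable modules. The functors $\hom(E,-)$ and $\hom(F,-)$ commute with direct sums. We are going to construct the triangles \eqref{triangles} in $H^0\CC$.

\step{1} The object $Q$. Since $\Hom^2(F,F)=0$, any cocycle $\alpha_1\in\hom^1(F,F)$ extends, order by order, to a series $\alpha=\alpha_1t+\alpha_2t^2+\dots$ with $d\alpha+\alpha^2=0$. Let
$$Q=F\ot_R\bigl(R((t))/R[[t]]\bigr)=\bigoplus_{k\ge1}Ft^{-k},\quad\text{with differential }d+\alpha.$$
The ring $R[[t]]$ acts on $Q$. The inclusion $i$ of $Ft^{-1}$ gives an exact sequence $0\to F\xto{i}Q\xto{t}Q\to0$, which splits if we forget the differentials. This gives the first triangle in \eqref{triangles}, with $\delta i=\pm[\alpha_1]$. We choose $\alpha_1$ so that $\delta i=\xi$.

Filter $Q$ by the order of the pole. The resulting spectral sequence for $\Hom^*(F,Q)$ starts with the complex
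$$R((t))/R[[t]]\xto{\pm\xi t}\xi\cdot R((t))/R[[t]],$$
so $\Hom^*(F,Q)=R\cdot i$. The same filtration shows that $\Hom^*(E,Q)$ lies in degree $0$, and that each of its elements is killed by a power of $t$. By the triangle, $t$ acts surjectively on $\Hom(E,Q)$, with kernel $i\circ V\simeq V$.

\step{2} The object $P$. For any module $Y$ we have $\hom(Q,Y)=\hom(F,Y)[[t]]$ as graded $R[[t]]$-modules, and reduction modulo $t$ is restriction along $i$. Suppose that $\Hom^*(F,Y)$ is free of finite rank $r$ and lies in a single degree $p$. Then a basis lifts, order by order, to cocycles in $\hom(Q,Y)$. Any such lifts form an $R[[t]]$-basis of $\Hom^*(Q,Y)$. Indeed, the cone of the map $R[[t]]^r[-p]\to\hom(Q,Y)$ is complete, has no $t$-torsion, and is acyclic modulo $t$, so it is acyclic.

For $Y=Q$ this gives $\Hom^*(Q,Q)=R[[t]]$. For $Y=E$ it shows that $\Hom^*(Q,E)$ has an $R[[t]]$-basis $\beta_1,\dots,\beta_n$ of degree $1$ with $\beta_li=e_l^*$. Let $\beta:Q^n\to E[1]$ have these components, and define $P,j,\pi$ by the second triangle in \eqref{triangles}. By construction, $\beta$ induces an isomorphism on $\Hom^*(Q,-)$. Hence $\Hom^*(Q,P)=0$.

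\step{3} Morphisms from $P$ to $Q$. Apply $\Hom^*(-,Q)$ to the second triangle and identify $\Hom(Q^n,Q)$ with $V[[t]]$. We find that $\Hom^*(P,Q)$ lies in degree $0$ and fits into an exact sequence of $R[[t]]$-modules
$$0\to V[[t]]\xto{\circ\pi}\Hom(P,Q)\xto{\circ j}\Hom(E,Q)\to0.$$
The snake lemma for multiplication by $t$ gives a connecting map from $V=\ker(t|_{\Hom(E,Q)})$ to $V[[t]]/tV[[t]]=V$. We claim that it is the identity.

Given $v\in V$, choose $x:P\to Q$ with $xj=iv$. Complete $(v,x)$ to a morphism from the second triangle to the first. This gives $y=(y_1,\dots,y_n)\in V[[t]]$ with $y\pi=tx$ and $\delta y=v\beta$. The connecting map sends $v$ to $y(0)$, and
$$y_l(0)\xi=\delta y_li=v\beta_li=v\circ e_l^*=\lan e_l^*,v\ran\xi.$$
So $y(0)=v$, as claimed.

It follows that $t$ acts bijectively on $\Hom(P,Q)$. Since the quotient by $V[[t]]$ is $t$-power torsion, $\Hom(P,Q)=V((t))$. Moreover $x=t^{-1}y\equiv t^{-1}v$ modulo $V[[t]]$. Thus the given framing satisfies \eqref{framing}.

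\step{4} Endomorphisms of $P$. We now have $\Hom(P,Q^n)=M$, with $\pi$ the identity matrix, and $\Hom(E,Q^n)=M/M_0$. The algebra $A=\End(P)$ acts $R((t))$-linearly on $\Hom(P,Q)=V((t))$ from the right. This is a homomorphism $A\to M$, given by $a\mapsto\pi a$.

By Step 2, $\Hom^*(P,P)=\Hom^*(E,P)$. Applying $\Hom^*(E,-)$ to the second triangle, we see that this vanishes outside degrees $0$ and $1$, and we get an exact sequence
$$0\to R\to A\to M/M_0\xto{\beta}\LL\to\Hom^1(P,P)\to0.$$
By \eqref{framing}, the element $t^{-1}e_l^*v\in M/M_0$ is sent to $\beta_liv=e_l^*\circ v=\tr_g(e_l^*v)$. So $\beta(t^{-1}a)=\tr_g(a)$ for all $a\in\Mat_n(R)$. In particular, $\beta$ is onto and $\Hom^1(P,P)=0$. The kernel of $A\to M$ consists of scalars, hence is zero. Our sequence is therefore \eqref{main-seq}, and $A\subset M$ is admissible.

\step{5} Formality. Let $\DD\subset\CC$ be the full dg subcategory on finite sums of $P$ and $Q$. We have shown that $H^*\DD=\PP(A)$, concentrated in degree $0$. Hence the canonical truncation of the morphism complexes gives quasi-isomorphisms of dg categories
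$$\DD\leftarrow\DD^{\le0}\to\PP(A).$$
Represent $\pi$ and $t$ by cocycles, and form the twisted complexes $\Fib(\pi)$ and $\Fib(t)$ over $\DD^{\le0}$. Their images over $\PP(A)$ are $E_A$ and $F_A$. Their images in $\CC$ are homotopy equivalent to $E$ and $F$, compatibly with the triangles \eqref{triangles}. On both sides the framing is the one determined by \eqref{framing}. By Lemma \ref{compare-lem}, $[E,F]=[E_A,F_A]$.
\end{proof}

\section{Proof of the main result}\label{proof-sec}

\subsection{The isomorphism of functors}

The morphism $\Phi$ of Lemma \ref{Phi-lem} is injective by Proposition \ref{inj-prop}. It is surjective by Lemma \ref{min-lem} and Theorem \ref{tilting-thm}. This proves Theorem A(i).

\subsection{Representability}

Let $S$ be the coordinate ring of $\PGL_n$ if $n\ge3$, and of the affine open subset of $\PGL_2$ where $\tr(g)$ is invertible if $n=2$. In this subsection $\EE$ is the algebra over $S$ attached to the universal $g$, and a subscript $R$ denotes base change. Put $W=\EE_1$. By Lemma \ref{gen-lem}, $\EE=T/I$, where $T$ is the tensor algebra of $W$. Since $\EE$ is projective, we can fix a graded $S$-linear section $\sigma:\EE\to T$, and $I$ commutes with base change.

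\begin{lem}\label{nabla-lem}
The map $\nabla:W^\vee\to\Hom_S(I_2,W)$ given by
$$\nabla\lambda\Bigl(\sum a\ot a'\Bigr)=\sum\bigl(\lambda(a)a'+\lambda(a')a\bigr)$$
has a left inverse $\rho$.
\end{lem}

\begin{proof}
Both modules are finitely generated and projective, so it suffices to prove injectivity over an algebraically closed field. Let $\nabla\lambda=0$. Take a nilpotent matrix $x$ of rank one and a traceless matrix $y$ with $xy=0$. Then $a=g^{-1}x$ and $a'=yg^{-1}$ lie in $W$, and $aa'=0$. Thus
$$\lambda(a)a'+\lambda(a')a=0.$$
It is enough to deduce that $\lambda(a)=0$ for a set of $x$ spanning $\mathfrak{sl}_n$.

If $n\ge3$, the possible $y$ form a space of dimension at least $2$. So for every $x$ we can make $a,a'$ linearly independent. If $n=2$, take $y=x$. For scalar $g$ we get $2\lambda(a)=0$, and $2\ne0$ because $\tr(g)\ne0$. For non-scalar $g$, the matrices $a,a'$ are independent unless the image of $x$ is one of the at most two eigenlines of $g$. This suffices, since any three nonzero nilpotent matrices with distinct images span $\mathfrak{sl}_2$.
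\end{proof}

\begin{proof}[Proof of Theorem A(ii)]
By (i), we need only treat $\MM_{filt}(n)$. The algebra $\EE$ is a finite module over its central Noetherian subring $S[z^2]$, hence it is finitely presented. So the ideal $I$ is generated by $I_{\le N}$ for some $N\ge2$.

Let $H$ be the total space of the vector bundle $\bigoplus_{m\le N}\Hom(I_m,\EE_{<m})$ over $\Spec S$. For $\varphi\in H(R)$, let $J_\varphi\subset T_R$ be the ideal generated by the elements $r-\sigma\varphi(r)$ with $r\in I_{\le N}$. By induction on the degree, the map
$$\sigma_\varphi:\EE_R\to T_R/J_\varphi$$
induced by $\sigma$ is surjective on each term of the degree filtration. If it is injective, then $T_R/J_\varphi$ is admissible.

Conversely, let $A$ be admissible, and let $\iota:W_R\to A_1$ be a linear section of the symbol map. It extends to a homomorphism $p:T_R\to A$, and $p\sigma:\EE_R\to A$ is a filtered isomorphism of modules. So there is a unique $\varphi$ with $p(r)=p\sigma\varphi(r)$ for $r\in I_{\le N}$. Since $\sigma_\varphi$ is onto, it is bijective and $A=T_R/J_\varphi$. Thus isomorphism classes of pairs $(A,\iota)$ correspond to the points $\varphi\in H(R)$ for which $\sigma_\varphi$ is injective.

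This condition defines a closed subscheme $H'\subset H$. Indeed, let $K\subset\EE_{\OO(H)}$ be the kernel of $\sigma_\varphi$ for the universal $\varphi$. By right exactness of the tensor product, the kernel at an $R$-point is the image of $K\ot R$ in $\EE_R$. As $\EE$ is projective, this image is zero exactly when all values on $K$ of linear forms on $\EE_{\OO(H)}$ map to zero in $R$.

It remains to remove the choice of $\iota$. Let $\varphi'\in\Hom(I_2,W)_R$ be the component of $\varphi$ sending $r$ to $p(r)$ modulo $A_0$. The other sections are $\iota+\lambda$ with $\lambda\in W_R^\vee$, and passing to $\iota+\lambda$ replaces $\varphi'$ by $\varphi'+\nabla\lambda$. By Lemma \ref{nabla-lem}, every $A$ has exactly one section with $\rho(\varphi')=0$. So our functor is represented by the closed subscheme $\rho(\varphi')=0$ of $H'$, which is affine and of finite type over $\Z$.
\end{proof}

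\subsection{The noncommutative projective scheme}

Let $R$ be Noetherian, let $A\subset M$ be admissible, and put $\RR=\RR(A)$. The ring $\RR$ is Noetherian, since $\RR/(\tau)=\EE$ is finite over $R[z^2]$. Let $\QGr\RR$ be the category of all graded right modules modulo torsion, and let $\OO(l)$ be the image of $\RR(l)$. As usual, $D^b(\qgr\RR)$ is enhanced by bounded below complexes of injectives in $\QGr\RR$ with bounded cohomology in $\qgr\RR$.

We use one fact from \cite[Prop.\ 7.2]{AZ}: for any graded module $N$,
\begin{equation}\label{AZ-eq}
\Ext^p_{\QGr\RR}(\OO(l),N)=\varinjlim_k\underline{\Ext}^p_\RR(\RR_{\ge k},N)_{-l},
\end{equation}
where $\underline{\Ext}$ denotes the graded $\Ext$.

\begin{proof}[Proof of Theorem A(iii)]
We may take $(E,F)=(E_A,F_A)$.

\step{1} Define an additive functor $G$ from $\PP(A)$ to graded right $\RR$-modules by
$$G(P)_m=A,\qquad G(Q)_m=V((t))/t^{-m}V[[t]]\qquad(m\in\Z).$$
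Here $a\tau^k\in\RR$ acts by right multiplication by $a$, and morphisms of $\PP(A)$ act by left multiplication. In degree $m$, the complex $G(E(l))$ is $t^l:A\to M/M_m$. Its kernel is $A_{m+l}$, and its cokernel vanishes for $m+l\ge1$. Hence $G(E(l))\simeq\OO(l)$ in $D(\QGr\RR)$. Likewise, $G(F)$ is quasi-isomorphic to the module $V[z,z^{-1}]$, which is isomorphic to $V[z]$ in $\QGr\RR$.

\step{2} Let $N$ be $G(P)$ or $G(Q)$, and let $U=\RR/\RR_{\ge k}$. We claim that $\underline{\Ext}^*_\RR(U,N)=0$.

For $G(P)$ this holds because the central element $\tau$ is nilpotent on $U$ and invertible on $N$. The module $G(Q)$ is the union of the kernels of the powers of $t$, whose successive quotients are shifts of the $\EE$-module $N'=V[z,z^{-1}]$. As $\RR$ is Noetherian, it suffices to treat $N'$. Consider the spectral sequence
$$\underline{\Ext}^p_\EE(\Tor_q^\RR(U,\EE),N')\Rightarrow\underline{\Ext}^{p+q}_\RR(U,N').$$
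The only $\Tor$-modules are the kernel and the cokernel of $\tau$ on $U$. The central element $z^2\in\EE$ is nilpotent on them and invertible on $N'$. This proves the claim.

By \eqref{AZ-eq}, it follows that $\Ext^*_{\QGr\RR}(\OO(l),N)=N_{-l}$, concentrated in degree $0$.

\step{3} For $Y=P,Q$, the definition of $E(l)$ gives $\Hom^*(E(l),Y)=G(Y)_{-l}$, also in degree $0$. The functor $G$ sends an element of this module to the map $\OO(l)\to G(Y)$ taking the generator to that element. By Step 2, the map
$$\Hom^*(X,Y)\to\Hom^*_{D(\QGr\RR)}(GX,GY)$$
is therefore bijective for $X=E,E(1)$ and $Y=P,Q$. The triangles \eqref{triangles} and \eqref{twist-triangle} show that it is bijective for all $X,Y\in\{E,F\}$.

Now apply Lemma \ref{compare-lem} to injective resolutions $GE\to E'$ and $GF\to F'$. It gives an $A_\infty$-quasi-isomorphism from the minimal model of $\{E,F\}$ to $\{E',F'\}$. Its extension to twisted complexes is the required functor.
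\end{proof}

\begin{rem}
Over a field $k$, \cite[Sec.\ 3.1]{P} attaches to $A$ an order on a curve with a point having stabilizer $\mu_d$, and the introduction of \cite{P} leaves open whether $d>1$ can occur. It cannot. Let $Z$ be the center of $A$. By \cite[Lem.\ 3.1.1, 3.1.2]{P}, $Z$ is a domain, and $A$ becomes central simple of dimension $dn^2$ over its fraction field. Choose a Laurent embedding; the proof of Proposition \ref{embed-prop} does not use that $g$ is invertible. Then $A$ spans $M$ over $k((t))$, so $Z\subset k((t))$. The map $A\ot_Zk((t))\to M$ is a surjection from a simple algebra, hence an isomorphism. Thus $dn^2=n^2$.
\end{rem}

\end{document}
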